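\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\sT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\oR}{{\overline R}}
\newcommand{\oS}{{\overline S}}
\newcommand{\hR}{{\widehat R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mt}[thm]{Main Theorem}
\newtheorem{ml}[thm]{Main Lemma}
\theoremstyle{definition}
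\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Projectivity is local in the h-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projectivity of modules descends along faithfully flat ring
homomorphisms, by a theorem of Raynaud and Gruson.
We show that, for flat modules of arbitrary rank, a topological
condition on the homomorphism is enough.
If $S$ is a finitely presented algebra over a commutative ring $R$ and
$\Spec S\to\Spec R$ is universally submersive, then a flat $R$-module
$F$ is projective whenever $S\ot_RF$ is a projective $S$-module.
Thus local projectivity can be checked after any proper surjective
morphism of finite presentation.
For Noetherian $R$ the algebra $S$ may be arbitrary, and, Artinian
factors of $R$ aside, no other homomorphisms have this property.
We deduce that the projective dimension of an arbitrary module is
h-local, and that a homomorphism from a Noetherian ring which descends
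flatness also descends projectivity.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{{}}
In infinite rank there is more than one reasonable notion of a vector
bundle.
One can use locally projective quasi-coherent sheaves, or flat ones,
or a class lying between the two.
Examples of intermediate classes are the flat Mittag-Leffler sheaves
proposed by Drinfeld~\cite{Dr} and the very flat sheaves studied by
Positselski and Sl\'avik~\cite{PS}.
A basic question about any such class is on which covers its members
can be recognized.

All rings in this paper are commutative.
Let us say that a homomorphism $R\to S$ \emph{descends} a property
\emph{of flat modules} if a flat $R$-module $F$ has the property
whenever the $S$-module $S\ot_RF$ has it.
According to~\cite[Theorems~1.11--1.12]{PS}, a finitely presented
homomorphism descends finite very flatness of flat modules as soon as
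it is surjective on the spectra.
The same holds for very flatness if $R$ is Noetherian.

\subsection{{}}
For projectivity, the classical result is due to Raynaud and
Gruson~\cite[Seconde partie]{RG}: it descends along faithfully flat
homomorphisms, and more generally along pure ones.
They aimed at a still wider class of homomorphisms, but one step of
their argument was faulty; see~\cite{Gr}.
The faithfully flat case is written up in~\cite{Pe} and has been
formalized in~\cite{Sh}.

Surjectivity on the spectra is not sufficient here.
The flat module $R[r^{-1}]$ becomes projective over
$R/rR\times R[r^{-1}]$, and it is rarely projective over~$R$.
Between the pure homomorphisms and the surjective ones lie many of
the covers used in geometry, such as those coming from blow-ups and
alterations.
Our purpose is to find out exactly where projectivity stops descending.

\subsection{{}}
A morphism of schemes is \emph{submersive} if it is surjective and its
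target carries the quotient topology.
It is \emph{universally submersive} if this remains true after every
base change.
Faithfully flat quasi-compact morphisms and proper surjective morphisms
are universally submersive, and so are the covers in Voevodsky's
h-topology~\cite{Vo}.
We apply the same terms to ring homomorphisms.
The following assertions are proved below.
\begin{enumerate}
\renewcommand{\theenumi}{D\arabic{enumi}}
\item Over any ring, a universally submersive homomorphism of finite
presentation descends projectivity of flat modules.
\item Any universally submersive homomorphism from a Noetherian ring
descends projectivity of flat modules.
\item Conversely, if $R$ is Noetherian with no nonzero Artinian direct
factor, and $R\to S$ descends projectivity of flat modules, then
$R\to S$ is universally submersive.
\item In the situations of (D1) and~(D2), the projective dimension of
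any $R$-module $M$ equals that of the complex of $S$-modules
$S\ot_R^{\mathbb L}M$.
\item If a homomorphism from a Noetherian ring descends flatness of
arbitrary modules, then it descends projectivity of arbitrary modules.
\end{enumerate}
The assertions (D1) and~(D2) also hold for the Mittag-Leffler property.
All of them concern descent of a property; we make no claim about
effectivity of descent data.

\subsection{{}}
For finitely generated flat modules, (D1) and~(D2) are easy.
Such a module is projective if and only if its rank is a locally
constant function, and this is a topological condition.
Descent along submersive morphisms has been studied by
Picavet~\cite{Pi} and Rydh~\cite{Ry}.
Bhatt and Scholze~\cite[Theorem~4.1]{BS} proved effective v-descent for
vector bundles of finite rank on perfect schemes.

In infinite rank, we do not know of an earlier proof of (D1) even for
the blow-up of a point in the plane.
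The ring homomorphism attached to this blow-up annihilates a nonzero
module (Example~\ref{blow-up-ex}), so arguments based on purity do not
apply to it.
Moreover, the statement becomes \emph{false} for the perfection of
the same blow-up (Example~\ref{perfect-ex}).
In particular, the finiteness assumptions in (D1) and~(D2) cannot both
be dropped.

\subsection{{}}
The starting point of the proof is a result from~\cite{PS}.
Given $r\in R$, a flat $R$-module $F$ is finitely very flat if
$F/rF$ and $F[r^{-1}]$ are projective over $R/rR$ and $R[r^{-1}]$,
respectively~\cite[Toy Main Lemma~1.8]{PS}.
One can ask what prevents such a module from being projective.
For countably generated $F$, our main lemma shows that the whole
obstruction is visible on valuation rings of rank one.
Universally submersive covers lift such valuations, so they see
the obstruction.

The reduction of projectivity to the Mittag-Leffler condition is
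the method of~\cite{RG}.
The Noetherian induction that we use, carried out in a finitely
generated subring when $R$ is not Noetherian, is taken
from~\cite[Sections~2 and~10]{PS}.

\section{Outline of the Arguments}

\subsection{Arcs}
An \emph{arc} of a ring $R$ is a homomorphism $R\to V$ into a valuation
ring $V$ of Krull dimension~$1$.
We say that the arc \emph{lifts} to an $R$-algebra $S$ if $V\ot_RS$ has
a quotient ring that is faithfully flat over~$V$.
The algebra $S$ is an \emph{arc-cover} if all arcs of $R$ lift to it.
This is a reformulation of the notion introduced by Bhatt and
Mathew~\cite{BM}.

Arc-covers are stable under base change.
They are surjective on the spectra, as one sees from the arcs
$R\to k(\p)[[t]]$, where $k(\p)$ is the residue field of a prime~$\p$.
Every universally submersive homomorphism is an arc-cover
(Lemma~\ref{dichotomy-lemma}).
For a Noetherian ring $R$ the two notions coincide,
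by~\cite[Theorem~2.8]{Ry}; see also~\cite[Proposition~2.6]{BM}.
So it suffices to state everything for arc-covers.

\subsection{Main theorems}

\begin{mt} \label{fp-main-theorem}
Let $R$ be a ring, $S$ be a finitely presented $R$-algebra which is
an arc-cover, and $F$ be a flat $R$-module.
If the $S$-module $S\ot_RF$ is projective, then the $R$-module $F$
is projective.
If $S\ot_RF$ is Mittag-Leffler, then $F$ is Mittag-Leffler.
\end{mt}

\begin{mt} \label{noetherian-main-theorem}
The conclusions of Main Theorem~\textup{\ref{fp-main-theorem}} hold for
a Noetherian ring $R$ and an arbitrary arc-cover $S$ of~$R$.
\end{mt}

Both theorems are deduced from the main lemma in
Section~\ref{implies-secn}.

\subsection{Converse theorem}
The condition on arcs is also necessary.

\begin{thm} \label{converse-theorem}
Let $S$ be an $R$-algebra which is not an arc-cover.

\textup{(a)} There is an $R$-algebra $R'$ such that
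$R'\to R'\ot_RS$ does not descend projectivity of flat modules.

\textup{(b)} Assume that $R$ is Noetherian and has no maximal ideal of
height zero.
Then there is a countably generated flat nonprojective $R$-module $F$
such that $S\ot_RF$ is a projective $S$-module.
\end{thm}

Part~(a) is easy.
Part~(b), which allows no base change, is the substantial one;
it is proved in Section~\ref{converse-secn}.
The assumption on maximal ideals means that $R$ has no nonzero Artinian
direct factor.
It is needed because all flat modules over an Artinian ring are
projective.

\subsection{Projective dimension}
The flatness assumption can be removed by passing to derived functors.

\begin{thm} \label{pd-theorem}
Let $R$ and $S$ be as in Main Theorem~\textup{\ref{fp-main-theorem}}
or~\textup{\ref{noetherian-main-theorem}}.
Let $M$ be any $R$-module and $n\ge0$ be an integer.
Then $\pd_RM\le n$ if and only if $\Ext^i_R(M,N)=0$ for all
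$S$-modules $N$ and all $i>n$.
\end{thm}

Since $\Ext_R^i(M,N)=\Ext_S^i(S\ot_R^{\mathbb L}M,\,N)$, this is
the assertion~(D4).
The proof is in Section~\ref{pd-secn}.

\subsection{Mittag-Leffler systems} \label{ml-outline}
Let $E=(E_i)$ be an inverse system of modules indexed by a directed set.
We say that $E$ is \emph{stable at} an index~$i$ if there is $j\ge i$
such that the maps $E_l\to E_i$ have the same image for all $l\ge j$.
This common image is called the \emph{stable image} in~$E_i$.
The system is \emph{Mittag-Leffler} if it is stable at every index.

By the Govorov--Lazard theorem, a flat $R$-module $F$ is a direct limit
of finitely generated free modules~$P_i$.
We call $E=(\Hom_R(P_i,R))$ a \emph{dual system} of~$F$.
For any $R$-algebra $S$, the system $S\ot_RE$ is then a dual system of
$S\ot_RF$.
We use the following facts from~\cite[Seconde partie, \S2]{RG};
see also~\cite{Pe}.
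\begin{enumerate}
\renewcommand{\theenumi}{ML\arabic{enumi}}
\item A flat module is Mittag-Leffler if and only if some, equivalently
every, dual system of it is Mittag-Leffler.
\item Projective modules are Mittag-Leffler.
A countably generated flat Mittag-Leffler module is projective.
\item Every countable subset of a Mittag-Leffler module is contained in
a countably generated pure submodule.
\end{enumerate}

\subsection{Main lemma}
The key result needs no assumption on the ring or on its $r$-torsion.

\begin{ml} \label{main-lemma}
Let $R$ be a ring, $r\in R$ be an element, and $E$ be an inverse system
of finitely generated free $R$-modules.
Assume that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the system $E/rE$ is Mittag-Leffler;
\item the system $V\ot_RE$ is Mittag-Leffler for every arc $R\to V$
that takes $r$ to a nonzero nonunit.
\end{enumerate}
If the system $E[r^{-1}]$ is stable at an index~$i$, then $E$ is stable
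at~$i$.
\end{ml}

Here is the idea of the proof, which occupies
Section~\ref{main-lemma-secn}.
After inverting $r$, the images of the modules $E_l$ in $E_i$
eventually agree.
So they differ by $r$-power torsion, and the problem is to bound its
exponent uniformly in~$l$.
The stable images modulo the powers of $r$ fit together into a module
over the $r$-adic completion $\hR$ of~$R$.
If there were no uniform bound, this module would be too small at some
maximal ideal of $\hR[r^{-1}]$.
That maximal ideal is the generic point of an arc violating~(ii).

\subsection{Projective versus very flat}
An $R$-module is \emph{finitely very flat}~\cite[Section~1.3]{PS} if,
for some $r_1$,~\dots, $r_m\in R$, it is a direct summand of
a transfinitely iterated extension of copies of $R$,
$R[r_1^{-1}]$,~\dots, $R[r_m^{-1}]$.
For these modules, the main lemma yields a criterion in which arcs are
examined one at a time.

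\begin{thm} \label{fvf-theorem}
A finitely very flat $R$-module $F$ is Mittag-Leffler if and only if
$V\ot_RF$ is a Mittag-Leffler $V$-module for every arc $R\to V$.
In particular, a countably generated finitely very flat module is
projective if and only if it becomes projective on every arc.
\end{thm}

This is proved in Section~\ref{applications-secn}, along with~(D5).

\section{Main Lemma implies Main Theorems} \label{implies-secn}

We begin with three elementary lemmas.

\begin{lem} \label{dichotomy-lemma}
Let $V$ be a valuation ring of dimension~$1$, let $t\in V$ be a nonzero
nonunit, and let $B$ be a $V$-algebra.
Then exactly one of the following holds:

\textup{(a)} some quotient ring of $B$ is faithfully flat over~$V$;

\textup{(b)} $t^k\in t^{k+1}B$ for some $k\ge0$.

In case~\textup{(b)}, the ring $B[t^{-1}]$ is a direct factor of $B$,
and $\Spec B\to\Spec V$ is not submersive.
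\end{lem}

\begin{proof}
The two conditions exclude each other because $t^k\notin t^{k+1}V$.
Let $B'$ be the quotient of $B$ by its $t$-power torsion.
Every nonzero element of $V$ divides a power of~$t$, so $B'$ is
torsion-free, hence flat, over~$V$.
The maximal ideal of $V$ is the radical of $tV$.
Therefore $B'$ is faithfully flat unless $t$ is invertible in it.
In the latter case $t^k(1-ts)=0$ in $B$ for some $s$ and~$k$,
which gives~(b).

If $t^k=t^{k+1}s$, then $e=(ts)^k$ is an idempotent.
The element $t$ is invertible in $eB$ and nilpotent in $(1-e)B$,
so $B[t^{-1}]=eB$.
Hence the generic point of $\Spec V$, which is not closed, has closed
preimage in $\Spec B$.
\end{proof}

\begin{lem} \label{permanence-lemma}
\textup{(a)} Extension of scalars preserves stability of an inverse
system at a given index.
Faithfully flat extension of scalars also reflects it.

\textup{(b)} Quotients and extensions of Mittag-Leffler systems are
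Mittag-Leffler.
\end{lem}

\begin{proof}
The image of $S\ot_RE_l$ in $S\ot_RE_i$ is spanned by the image
of~$E_l$.
If $S$ is flat, it is obtained by tensoring the image of $E_l$ in $E_i$
with~$S$.
This proves~(a).
The assertion about quotients is clear.

Let $0\to E'\to E\to E''\to0$ be exact, with $E'$ and $E''$
Mittag-Leffler.
Given $i$, choose $j\ge i$ from which on the images in $E'_i$ are
constant.
Then choose $k\ge j$ from which on the images in $E''_j$ are constant.
For $x\in E_k$ and $l\ge k$, there is $y\in E_l$ with the same image in
$E''_j$ as~$x$.
The images of $x$ and $y$ in $E_j$ differ by an element of $E'_j$,
whose image in $E'_i$ comes from~$E'_l$.
So the image of $x$ in $E_i$ comes from~$E_l$.
\end{proof}

The next lemma is the usual d\'evissage of~\cite{RG,Pe}.
We include the proof to show that $S$ need not be flat.

\begin{lem} \label{devissage-lemma}
If $R\to S$ descends the Mittag-Leffler property of flat modules, then
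it descends projectivity of flat modules.
\end{lem}

\begin{proof}
Let $F$ be flat and $S\ot_RF$ be projective.
By Kaplansky's theorem, $S\ot_RF=\bigoplus_{x\in X}Q_x$ with countably
generated projective $S$-modules~$Q_x$.
We construct a continuous increasing chain of pure submodules
$F_\alpha\subset F$, starting from $F_0=0$, such that
$S\ot_RF_\alpha=\bigoplus_{x\in X_\alpha}Q_x$ for some subsets
$X_\alpha\subset X$.
These conditions pass to unions of chains.

Suppose that $G=F/F_\alpha$ is nonzero.
The module $G$ is flat and $S\ot_RG=\bigoplus_{x\notin X_\alpha}Q_x$ is
projective, so $G$ is Mittag-Leffler.
Using~(ML3), choose successively nonzero countably generated pure
submodules $G_0\subset G_1\subset\dotsb$ of $G$ and countable subsets
$Y_n\subset X\setminus X_\alpha$ with
$$
 S\ot_RG_n\subset\bigoplus\nolimits_{x\in Y_n}Q_x\subset S\ot_RG_{n+1}.
$$
Then $G'=\bigcup_nG_n$ is a countably generated pure submodule of $G$,
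and $S\ot_RG'$ is the sum of the $Q_x$ over $x\in\bigcup_nY_n$.
So $G'$ is flat and Mittag-Leffler, hence projective by~(ML2).
Let $F_{\alpha+1}\subset F$ be the preimage of~$G'$.
It is pure, because $G/G'$ is flat.

The chain eventually exhausts $F$.
Its successive quotients are projective, so $F$ is their direct sum.
\end{proof}

In the rest of this section and in Section~\ref{pd-secn}, the algebra
$S$ is an arc-cover of $R$, and we are in one of two situations.
In each of them we fix a Noetherian ring $\oR$ mapping to~$R$.
\begin{enumerate}
\item[(FP)] The $R$-algebra $S$ is finitely presented.
We let $\oR\subset R$ be the subring generated by the coefficients of
a presentation.
Then $S=R\ot_\oR\oS$ for a finitely generated $\oR$-algebra~$\oS$.
\item[(N)] The ring $R$ is Noetherian.
We put $\oR=R$.
\end{enumerate}
Either situation persists when all the rings are reduced modulo
an ideal of~$\oR$.

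Suppose that we are in situation (FP) and $\oR$ is a domain.
By generic freeness~\cite[Lemme~6.9.2]{EGA}, there is a nonzero
$r\in\oR$ for which $\oS[r^{-1}]$ is a free $\oR[r^{-1}]$-module.
Since $\Spec S\to\Spec R$ is surjective, it follows that
\begin{equation} \label{generic-freeness}
 S[r^{-1}]\simeq R[r^{-1}]^{(I)}
 \quad\text{as an $R$-module, for a nonempty set~$I$.}
\end{equation}

\begin{prop} \label{systems-prop}
In either situation, let $E$ be an inverse system of finitely generated
free $R$-modules such that $S\ot_RE$ is Mittag-Leffler.
Then $E$ is Mittag-Leffler.
\end{prop}

\begin{proof}
Every arc $R\to V$ lifts to $S$.
So $V\ot_RE$ is Mittag-Leffler, by Lemma~\ref{permanence-lemma}(a).

Suppose that $E$ is not Mittag-Leffler.
Choose an ideal $\fa\subset\oR$ maximal among those for which $E/\fa E$
is not Mittag-Leffler, and reduce everything modulo~$\fa$.
Now $\oR\ne0$, and $E/rE$ is Mittag-Leffler for each nonzero $r\in\oR$.
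We will find, for any index~$i$, a nonzero $r\in\oR$ such that
$E[r^{-1}]$ is stable at~$i$.
By Main Lemma~\ref{main-lemma}, this gives a contradiction.

Case~I: there are nonzero $r$, $s\in\oR$ with $rs=0$.
Then $E[r^{-1}]$ is obtained from $E/sE$ by extension of scalars,
so it is Mittag-Leffler.

Case~II: $\oR$ is a domain and we are in situation~(FP).
Take $r$ as in~\eqref{generic-freeness}.
Then $S[r^{-1}]$ is faithfully flat over $R[r^{-1}]$, so $E[r^{-1}]$ is
Mittag-Leffler.

Case~III: $\oR=R$ is a Noetherian domain.
Denote by $M_l$ the image of $E_l$ in~$E_i$.
Choose $j\ge i$ such that all the $M_l$ with $l\ge j$ span the same
submodule of $S\ot_RE_i$.
Choose $r\ne0$ such that $(E_i/M_j)[r^{-1}]$ is free over $R[r^{-1}]$.

Let $\p$ be a prime not containing $r$, and let $l\ge j$.
The ring $k(\p)\ot_RS$ is nonzero, hence faithfully flat over $k(\p)$.
So $M_l$ and $M_j$ span the same subspace of $k(\p)\ot_RE_i$.
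By the choice of $r$, the map $k(\p)\ot_RM_j\to k(\p)\ot_RE_i$ is
injective.
Therefore $k(\p)\ot_R(M_j/M_l)=0$.
Nakayama's lemma gives $M_l[r^{-1}]=M_j[r^{-1}]$, as required.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{fp-main-theorem}
and~\ref{noetherian-main-theorem}]
Apply Proposition~\ref{systems-prop} to a dual system of~$F$.
By~(ML1), this proves descent of the Mittag-Leffler property.
Descent of projectivity follows by Lemma~\ref{devissage-lemma}.
\end{proof}

\section{Proof of the Main Lemma} \label{main-lemma-secn}

We keep the assumptions of Main Lemma~\ref{main-lemma}.
Put $\hR=\varprojlim_nR/r^nR$.
Since the ideal $rR$ is finitely generated, one has
$\hR/r^n\hR=R/r^nR$ for all $n$ \cite[Tag~05GG]{SP}.
The element $r$ belongs to the Jacobson radical of $\hR$, because
geometric series in the multiples of $r$ converge.

\begin{lem} \label{arc-lemma}
Let $K$ be the residue field of a maximal ideal of $\hR[r^{-1}]$.
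Then there is a valuation ring $V\subset K$ of dimension~$1$ which
contains the image of $\hR$ and satisfies $V[r^{-1}]=K$ and\/
$\bigcap_nr^nV=0$.
The image of $r$ in $V$ is a nonzero nonunit.
\end{lem}

\begin{proof}
Let $D$ be the image of $\hR$ in~$K$.
Then $D[r^{-1}]=K$, and $r$ is a nonzero element of the Jacobson radical
of~$D$.
Choose a valuation ring $W$ of $K$ dominating the localization of $D$ at
a maximal ideal.
Let $V$ be the localization of $W$ at the prime ideal $\sqrt{rW}$.

Since $V[r^{-1}]=K$, every nonzero prime of $V$ contains $r$, and is
therefore the maximal ideal.
So $V$ has dimension~$1$.
Finally, a nonzero $x\in V$ divides some $r^n$, so it cannot belong
to $r^{n+1}V$.
\end{proof}

Choose $j\ge i$ from which on the images in $E_i[r^{-1}]$ are constant.
For $l\ge j$, denote by $M_l$ the image of $E_l$ in $E_i$.
Put $M=M_j$, and let $\varphi\colon E_j\to M$ be the natural surjection.
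The module $M$ is finitely generated and $M_l[r^{-1}]=M[r^{-1}]$.
Hence for each $l\ge j$ there is an integer $n(l)\ge1$ with
\begin{equation} \label{nonuniform-bound}
 r^{n(l)}M\subset M_l.
\end{equation}

The system $E/r^nE$ has a finite filtration whose successive quotients
are quotients of $E/rE$.
By Lemma~\ref{permanence-lemma}(b), it is Mittag-Leffler.
Let $L_n\subset E_j/r^nE_j$ be the stable image.
The maps $L_{n+1}\to L_n$ are surjective, as both modules are images of
$E_l$ for large~$l$.
Since $E_j$ is free of finite rank, we can view
$$
 L=\varprojlim\nolimits_nL_n\subset\varprojlim\nolimits_nE_j/r^nE_j
 =\hR\ot_RE_j
$$
as an $\hR$-submodule of $\hR\ot_RE_j$.
It maps onto each $L_n$.

\begin{lem} \label{cokernel-lemma}
The cokernel $Q$ of the map $L\to\hR\ot_RM$ induced by~$\varphi$ is
annihilated by a power of~$r$.
\end{lem}

\begin{proof}
The $\hR$-module $Q$ is finitely generated, so it suffices to show that
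$Q[r^{-1}]=0$.
If this fails, then by Nakayama's lemma $K\ot_\hR Q\ne0$ for the residue
field $K$ of some maximal ideal of $\hR[r^{-1}]$.
So there is a nonzero $K$-linear function
$$
 \psi\colon K\ot_RM\rarrow K
$$
vanishing on the image of~$L$.

Let $V\subset K$ be given by Lemma~\ref{arc-lemma}.
Denote by $\lambda\colon V\ot_RE_j\to K$ the $V$-linear map induced by
$\psi\circ\varphi$.
After rescaling $\psi$, we can assume that $\lambda$ takes values
in~$V$.
By assumption~(ii), the system $V\ot_RE$ has a stable image
$T\subset V\ot_RE_j$.

Fix $n\ge1$, and take $l$ so large that $V\ot_RE_l$ has image $T$ and
$E_l$ has image~$L_n$.
Then the image of $T$ in $(V/r^nV)\ot_RE_j$ is spanned by the image of
$L_n$, and therefore by the image of~$L$.
Since $\lambda$ vanishes on the image of $L$, we get
$\lambda(T)\subset r^nV$.
This holds for every~$n$, so $\lambda(T)=0$.

On the other hand, $r$ is invertible in~$K$.
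By~\eqref{nonuniform-bound}, the map $K\ot_RE_l\to K\ot_RM$ is surjective
for every $l\ge j$.
So the image of $T$ spans $K\ot_RM$, and $\psi=0$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{main-lemma}]
Choose $N\ge1$ with $r^NQ=0$.
Reduction modulo $r^n$ turns $\hR\ot_RM$ into $M/r^nM$, and the image of
$L$ into the image of~$L_n$.
For every $l\ge j$, the module $L_n$ is contained in the image of~$E_l$.
Hence
$$
 r^NM\subset M_l+r^nM\qquad\text{for all $l\ge j$ and $n\ge1$.}
$$
Taking $n=n(l)$ and using~\eqref{nonuniform-bound}, we obtain the uniform
bound $r^NM\subset M_l$ for all $l\ge j$.

Thus $M_l$ is determined by $M_l/r^NM$, which is the image of
the composition $E_l\to E_j/r^NE_j\to M/r^NM$.
For all large $l$, this image equals the image of $L_N$.
So $E$ is stable at~$i$.
\end{proof}

\section{Projective Dimension} \label{pd-secn}

We return to the situations (FP) and~(N).
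The following lemma uses only the surjectivity of $\Spec S\to\Spec R$.
Its proof extends that of~\cite[Lemma~1.10]{PS}.

\begin{lem} \label{flatness-lemma}
Let $F$ be an $R$-module such that $\Tor^R_i(N,F)=0$ for all $S$-modules
$N$ and all $i>0$.
Then $F$ is flat.
\end{lem}

\begin{proof}
Let $\sT$ be the class of $R$-modules $N$ with $\Tor^R_i(N,F)=0$ for
all $i>0$.
It is closed under direct summands, extensions, direct limits, and
kernels of surjective maps.
Suppose that $\sT$ is not the class of all $R$-modules.
Choose an ideal $\fa\subset\oR$ maximal among those annihilating some
$R$-module $N\notin\sT$, and fix such a module~$N$.

Let $\Sigma\subset\oR$ be a multiplicative set generated by elements
outside~$\fa$.
A $\Sigma$-torsion $R/\fa R$-module is a direct limit of finitely
iterated extensions of modules annihilated by ideals larger than~$\fa$.
So it belongs to~$\sT$.
This applies to the kernel and the cokernel of $N\to\Sigma^{-1}N$.
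If $\Sigma^{-1}N\in\sT$, it follows that the image of this map is in
$\sT$, and then that $N\in\sT$.
Thus we get a contradiction as soon as we find $\Sigma$ with
$\Sigma^{-1}N\in\sT$.

If $\fa$ is not prime, choose $r$, $s\notin\fa$ with $rs\in\fa$.
Then $N[r^{-1}]$ is annihilated by $\fa+s\oR$, so it belongs to~$\sT$.

If $\fa$ is prime and we are in situation (FP),
apply~\eqref{generic-freeness} modulo~$\fa$.
This gives $r\notin\fa$ such that the $R$-module $N[r^{-1}]$ is a direct
summand of the $S$-module $S\ot_RN[r^{-1}]$.

If $\fa$ is prime and $\oR=R$, take $\Sigma=R\setminus\fa$.
Then $\Sigma^{-1}N$ is a vector space over $k(\fa)$.
It is a direct summand of $S\ot_R\Sigma^{-1}N$, since
$k(\fa)\ot_RS\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pd-theorem}]
Only the ``if'' part needs a proof.
Let $F$ be an $n$-th syzygy module of $M$, with $F=M$ for $n=0$.
Then $\Ext^i_R(F,N)=0$ for all $S$-modules $N$ and all $i>0$.
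The isomorphism
$$
 \Hom_\boZ(\Tor_i^R(N,F),\,\boQ/\boZ)\simeq
 \Ext^i_R(F,\,\Hom_\boZ(N,\boQ/\boZ))
$$
shows that Lemma~\ref{flatness-lemma} applies, so $F$ is flat.
Consequently, $\Ext^1_S(S\ot_RF,\,N)=\Ext^1_R(F,N)=0$ for all
$S$-modules~$N$.
So $S\ot_RF$ is projective, and the main theorems imply that $F$
is projective.
\end{proof}

\section{Covers That Miss an Arc} \label{converse-secn}

\begin{proof}[Proof of Theorem~\ref{converse-theorem}(a)]
Let $R\to V$ be an arc that does not lift, and put $B=V\ot_RS$.
The fraction field $V[t^{-1}]$ is a flat nonprojective $V$-module.
By Lemma~\ref{dichotomy-lemma}, the $B$-module $B[t^{-1}]$ is projective.
So one can take $R'=V$.
\end{proof}

For the rest of this section, $R$ is a Noetherian ring with no maximal
ideal of height zero.
Let us call an arc $R\to V$ \emph{algebroid} if $V$ is a discrete
valuation ring which is a finite algebra over the completed local ring
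$\hR_\m$ of some maximal ideal $\m\subset R$.
We will use the standard fact that the normalization of
a one-dimensional complete Noetherian local domain is a discrete
valuation ring, finite over that domain.

The next lemma combines two known ideas.
These are the relation between submersions and integral closure
(cf.~\cite{Br}), and the curve criterion for integral
dependence~\cite{LT}.

\begin{lem} \label{algebroid-lemma}
If all algebroid arcs of $R$ lift to an $R$-algebra $S$, then $S$ is
an arc-cover.
\end{lem}

\begin{proof}
Let $R\to V$ be an arc that does not lift.
We will construct an algebroid arc that does not lift.

\emph{Step~1: there are an ideal $I\subset R$ and an element $g\in R$
with $g\in IS$ and $g\notin IV$.}
By Lemma~\ref{dichotomy-lemma}, for some $k$ the nonzero element $t^k$ of
$V/t^{k+1}V$ vanishes in $(V/t^{k+1}V)\ot_RS$.
Write $V/t^{k+1}V$ as a direct limit of finitely presented $R$-modules.
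We obtain a submodule $M\subset R^s$, a vector $f\in R^s$, and
an $R$-linear map $R^s/M\to V/t^{k+1}V$ taking $f$ to $t^k$, such that
$f$ belongs to the submodule $MS\subset S^s$ spanned by~$M$.
This map extends $V$-linearly to $V^s/MV$, so $f\notin MV$.
Thus $M'=M+Rf$ satisfies $M'S=MS$ and $M'V\ne MV$.

The $V$-module $M'V$ is free, of some rank $\rho\ge1$.
Let $I$ and $I'$ be the ideals generated by the $\rho\times\rho$ minors
of matrices whose columns generate $M$ and $M'$, respectively.
Then $IS=I'S$, and $I'V$ is a nonzero principal ideal.
If the free module $MV$ has rank less than $\rho$, then $IV=0$.
Otherwise, $IV=dI'V$, where $d$ is the determinant of the proper
inclusion $MV\subset M'V$, which is a nonunit.
In both cases there is $g\in I'$ with $g\notin IV$.

\emph{Step~2: passage to a complete local ring.}
Consider the increasing sequence of ideals
$$
 \fc_n=\{x\in R\mid xg^n\in I(I+gR)^{n-1}\},\qquad n\ge1.
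$$
In $V$ we have $g\ne0$ and $IV\subset g\m_V$, where $\m_V$ is the maximal
ideal.
So all the $\fc_n$ are proper ideals.
Choose a maximal ideal $\m$ containing them.
Since $\hR_\m$ is flat over $R$, we have
$g^n\notin I(I+gR)^{n-1}\hR_\m$ for all~$n$.

Let $A\subset\hR_\m[g^{-1}]$ be the $\hR_\m$-subalgebra generated by
the fractions $x/g$ with $x\in I$.
The ideal of $A$ generated by these fractions is proper.
Indeed, otherwise clearing denominators would give
$g^n\in I(I+gR)^{n-1}\hR_\m$ for large~$n$.
The quotient of $A$ by this ideal is a quotient of $\hR_\m$.
Hence $A$ has a maximal ideal $\n$ lying over $\m$, with residue field
$R/\m$, which contains all the fractions $x/g$.

\emph{Step~3: construction of the arc.}
Suppose first that $g\notin\m$.
We have $I\subset\m$ by the above, so $g\in IS$ implies $S/\m S=0$.
Then no algebroid arc at $\m$ lifts.
Such an arc exists, because $\hR_\m$ has a quotient domain of
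dimension~$1$.

Now suppose that $g\in\m$.
The element $g$ is a nonzerodivisor in the Noetherian ring $A$, hence
also in the completion $\widehat A_\n$.
Choose a prime $\q\subset\widehat A_\n$ maximal among those not
containing~$g$.
In the Noetherian local domain $\widehat A_\n/\q$, the nonzero nonunit
$g$ lies in every nonzero prime.
So this domain has only finitely many primes of height one, and
therefore has dimension~$1$.

Let $W$ be its normalization.
Then $W/gW$ has finite length over $\hR_\m$, and $W$ is $g$-adically
separated.
As $\hR_\m$ is complete, $W$ is a finite $\hR_\m$-module.
So $R\to W$ is an algebroid arc.
By construction, $g\ne0$ in $W$ and $IW\subset g\m_W$, whence
$g\notin IW$.
If this arc lifted to $S$, then $g\in IS$ would imply $g\in IW$ by
faithful flatness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse-theorem}(b)]
By Lemma~\ref{algebroid-lemma}, there is an algebroid arc $R\to V$ that
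does not lift.
Let $t$ be a uniformizer of $V$, and put $B=V\ot_RS$.
Then $t^k\in t^{k+1}B$ for some~$k$.

We construct finitely generated free $R$-modules $E_i$, $i\ge0$, and
$R$-linear maps $p_i\colon E_i\to V$ with $t$-adically dense image.
A finite set of generators of the $\hR_\m$-module $V$ defines $p_0$.
Its image is dense because $V/t^nV$ is annihilated by $\m^n$.
Given $p_i$, use the Noetherianity of $R$ to choose a map
$u_i\colon E_{i+1}\to E_i$ from a finitely generated free module with
image $p_i^{-1}(tV)$.
Define $p_{i+1}$ by the equation $tp_{i+1}=p_iu_i$.
Its image $t^{-1}(p_i(E_i)\cap tV)$ is again dense.

The map $u_i$ takes $p_{i+1}^{-1}(t^nV)$ onto $p_i^{-1}(t^{n+1}V)$.
By induction, the image of $E_{i+n}$ in $E_i$ is $p_i^{-1}(t^nV)$.
So the cokernel of $E_{i+n}\to E_i$ is identified with $V/t^nV$,
compatibly in~$n$.
In particular, the system $E$ is not Mittag-Leffler.
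On the other hand, the cokernel of $S\ot_RE_{i+n}\to S\ot_RE_i$ is
$B/t^nB$, which does not depend on $n\ge k$.
So $S\ot_RE$ is Mittag-Leffler.

Now $F=\varinjlim_i\Hom_R(E_i,R)$ is a countably generated flat module
with dual system~$E$.
By (ML1) and~(ML2), the module $S\ot_RF$ is projective, and $F$ is not.
\end{proof}

\section{Examples and Applications} \label{applications-secn}

A quasi-coherent sheaf is called locally projective if its modules of
sections over all affine open subschemes are projective.

\begin{cor}
Let $f\colon Y\to X$ be a quasi-compact universally submersive morphism
of schemes, for example a proper surjective one.
Assume that $f$ is locally of finite presentation or that $X$ is locally
Noetherian.
If $\F$ is a flat quasi-coherent sheaf on $X$ and $f^*\F$ is locally
projective, then $\F$ is locally projective.
\end{cor}

\begin{proof}
We can assume that $X=\Spec R$.
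Let $\Spec S$ be the disjoint union of the members of a finite affine
open covering of~$Y$.
Then $R\to S$ is universally submersive, and one of the two main
theorems applies.
\end{proof}

Over a Noetherian ring, a single product of discrete valuation rings
suffices for computing projective dimensions.

\begin{cor}
Let $R$ be a Noetherian ring with no maximal ideal of height zero.
Let $S=\prod V$ be the product over a set of representatives of all
algebroid arcs of~$R$.
Then $\pd_RF=\pd_S(S\ot_RF)$ for every flat $R$-module~$F$.
\end{cor}

\begin{proof}
Each algebroid arc lifts to $S$, by means of the corresponding
projection.
It remains to apply Lemma~\ref{algebroid-lemma} and
Theorem~\ref{pd-theorem}.
\end{proof}

Next we prove the assertion~(D5).

\begin{cor} \label{flatness-descent-cor}
Let $R$ be a Noetherian ring and $S$ be an $R$-algebra.
Assume that every $R$-module $M$ for which $S\ot_RM$ is a flat $S$-module
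is flat.
Then every $R$-module $M$ for which $S\ot_RM$ is a projective $S$-module
is projective.
\end{cor}

\begin{proof}
Flat modules over an Artinian ring are projective.
After splitting off an Artinian factor, we can assume that $R$ has no
maximal ideal of height zero.
By Main Theorem~\ref{noetherian-main-theorem} and
Lemma~\ref{algebroid-lemma}, it is enough to show that every algebroid
arc $R\to V$ lifts.

If it does not, then the module $H=V[t^{-1}]/V$ satisfies $S\ot_RH=0$,
by Lemma~\ref{dichotomy-lemma}.
So $H$ is a flat $R$-module.
Choose $g\in R$ whose image in $V$ is a nonzero nonunit.
There is an integer $m$ such that $g^m$ and $g^n$ have the same kernel
on $R$ for all $n\ge m$.
By flatness, they have the same kernel on $H$, so $g^mH=0$.
This contradicts $gH=H\ne0$.
\end{proof}

For instance, any injective integral homomorphism from a Noetherian ring
descends flatness.
This follows from Andr\'e's direct summand theorem~\cite{An}, by a result
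of Ohi~\cite{Oh}.
According to Corollary~\ref{flatness-descent-cor}, such a homomorphism
descends projectivity of arbitrary modules as well.

\begin{proof}[Proof of Theorem~\ref{fvf-theorem}]
The ``only if'' part holds by Lemma~\ref{permanence-lemma}(a).
For the ``if'' part, we use induction on the number $m$ of elements
$r_1$,~\dots, $r_m$ in the definition of finite very flatness.
If $m=0$, then $F$ is projective.

Otherwise, put $r=r_m$.
Extension of scalars preserves transfinitely iterated extensions of flat
modules.
It takes $R[r^{-1}]$ to zero over $R/rR$, and to a free module over
$R[r^{-1}]$.
Hence $F/rF$ and $F[r^{-1}]$ are finitely very flat with respect to
$m-1$ elements.
They inherit the condition on arcs, so they are Mittag-Leffler by
induction.
Main Lemma~\ref{main-lemma}, applied to a dual system of $F$, shows that
$F$ is Mittag-Leffler.
The last assertion follows from~(ML2).
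\end{proof}

Let $F$ be a finitely presented module over a finitely presented
$R$-algebra, and assume that $F$ is flat over~$R$.
Then $F$ is a countably generated $R$-module, and it is finitely very
flat by~\cite[Main Theorem~1.5]{PS}.
So it is projective over $R$ if and only if it becomes projective on
every arc.
This is a valuative form of the projectivity criterion of Raynaud and
Gruson~\cite[Premi\`ere partie, 3.3.5]{RG}.
Theorem~\ref{fvf-theorem} shows that the criterion is valid for all
countably generated finitely very flat modules.

\begin{ex}
Theorem~\ref{fvf-theorem} fails for general flat modules.
The subgroup of $\boQ$ generated by the inverses of all primes is not
a projective $\boZ$-module.
But its localization at each prime ideal is free, so it becomes free on
every arc.
\end{ex}

\begin{ex} \label{blow-up-ex}
Let $k$ be a field and $R=k[x,y]$.
The algebra $S=k[x,y/x]\times k[x/y,y]$ represents the standard affine
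covering of the blow-up of the origin, so the main theorems apply to it.
The $R$-module
$$
 H=R[(xy)^{-1}]\big/\big(R[x^{-1}]+R[y^{-1}]\big)
$$
is nonzero and torsion.
In each factor of $S$, one of the elements $x$, $y$ divides the other,
so $S\ot_RH=0$.
Thus $R\to S$ is not pure and does not descend flatness.
In particular, the flatness assumption in the main theorems is necessary.
\end{ex}

\begin{ex} \label{perfect-ex}
Let $k$ be a perfect field of characteristic $p>0$.
Let $R$ and $S$ be the perfections of the rings in
Example~\ref{blow-up-ex}, so that exponents in $\boZ[1/p]$ are allowed.
The homomorphism $R\to S$ is universally submersive, since passage to
the perfection is a universal homeomorphism.
We show that it does not descend projectivity of flat modules.

For $i\ge0$, put
$$
 \varepsilon_i=p^{-2i},\qquad b_i=(xy)^{\varepsilon_i},\qquad
 I_i=(x^{2\varepsilon_i},y^{2\varepsilon_i})\subset R.
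$$
Then $b_i\in I_iS$.
Let $E_i$ be the free $R$-module with basis $e_i$, $u_0$, $v_0$,~\dots,
$u_{i-1}$,~$v_{i-1}$.
Define $E_{i+1}\to E_i$ by
$$
 e_{i+1}\longmapsto b_ie_i,\qquad
 u_i\longmapsto x^{2\varepsilon_i}e_i,\qquad
 v_i\longmapsto y^{2\varepsilon_i}e_i,
$$
leaving the other basis vectors fixed.
For $l>i$, the cokernel of $E_l\to E_i$ is $R/J_{i,l}$, where
$$
 J_{i,l}=I_i+b_iI_{i+1}+\dotsb+b_i\dotsm b_{l-2}I_{l-1}
 +b_i\dotsm b_{l-1}R.
$$
We have $J_{i,l}S=I_iS$ for all $l>i$, so $S\ot_RE$ is Mittag-Leffler.

On the other hand, $\varepsilon_m+\varepsilon_{m+1}+\dotsb<
2\varepsilon_m$ for every~$m$.
So the monomial $b_0\dotsm b_{l-1}\in J_{0,l}$ is divisible by none of
the monomial generators of $J_{0,l+1}$.
Hence $E$ is not stable at the index~$0$.
The flat $R$-module $F=\varinjlim_i\Hom_R(E_i,R)$ is therefore not
projective, although $S\ot_RF$ is a projective $S$-module.
\end{ex}

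\begin{thebibliography}{99}

\bibitem{An}
Y.~Andr\'e.
La conjecture du facteur direct.
\emph{Publ.\ Math.\ IH\'ES} \textbf{127}, p.~71--93, 2018.

\bibitem{BM}
B.~Bhatt, A.~Mathew.
The arc-topology.
\emph{Duke Math.\ J.} \textbf{170}, p.~1899--1988, 2021.

\bibitem{BS}
B.~Bhatt, P.~Scholze.
Projectivity of the Witt vector affine Grassmannian.
\emph{Invent.\ Math.} \textbf{209}, p.~329--423, 2017.

\bibitem{Br}
H.~Brenner.
Grothendieck topologies and ideal closure operations.
Preprint, arXiv:math/0612471.

\bibitem{Dr}
V.~Drinfeld.
Infinite-dimensional vector bundles in algebraic geometry: an
introduction.
In: \emph{The unity of mathematics}, Progr.\ Math.\ \textbf{244},
Birkh\"auser, 2006, p.~263--304.

\bibitem{EGA}
A.~Grothendieck, J.~Dieudonn\'e.
\'El\'ements de g\'eom\'etrie alg\'ebrique~IV, Seconde partie.
\emph{Publ.\ Math.\ IH\'ES} \textbf{24}, 1965.

\bibitem{Gr}
L.~Gruson.
Dimension homologique des modules plats sur un anneau commutatif
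noeth\'erien.
\emph{Symposia Mathematica} \textbf{XI}, Academic Press, 1973,
p.~243--254.

\bibitem{LT}
M.~Lejeune-Jalabert, B.~Teissier.
Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e.
\emph{Ann.\ Fac.\ Sci.\ Toulouse Math.} \textbf{17}, p.~781--859, 2008.

\bibitem{Oh}
T.~Ohi.
Direct summand conjecture and descent for flatness.
\emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{124}, p.~1967--1968, 1996.

\bibitem{Pe}
A.~Perry.
Faithfully flat descent for projectivity of modules.
Preprint, arXiv:1011.0038.

\bibitem{Pi}
G.~Picavet.
Submersion et descente.
\emph{J.~Algebra} \textbf{103}, p.~527--591, 1986.

\bibitem{PS}
L.~Positselski, A.~Sl\'avik.
Flat morphisms of finite presentation are very flat.
arXiv:1708.00846.

\bibitem{RG}
M.~Raynaud, L.~Gruson.
Crit\`eres de platitude et de projectivit\'e.
Techniques de ``platification'' d'un module.
\emph{Invent.\ Math.} \textbf{13}, p.~1--89, 1971.

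\bibitem{Ry}
D.~Rydh.
Submersions and effective descent of \'etale morphisms.
\emph{Bull.\ Soc.\ Math.\ France} \textbf{138}, p.~181--230, 2010.

\bibitem{Sh}
L.~Shaul.
Formalization in Lean of faithfully flat descent of projectivity.
Preprint, arXiv:2603.04376.

\bibitem{SP}
The Stacks Project Authors.
\emph{The Stacks Project}.
\texttt{https://stacks.math.columbia.edu}.

\bibitem{Vo}
V.~Voevodsky.
Homology of schemes.
\emph{Selecta Math.\ (N.S.)} \textbf{2}, p.~111--153, 1996.

\end{thebibliography}

\end{document}
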